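\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hcentering,hscale=0.71,vscale=0.795]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ones}{\mathbf{j}}
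\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Comb}{Comb}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\skp}{\langle}{\rangle}

\begin{document}
\title[Combinatorial Symmetry Groups of Orbit Polytopes]
{Combinatorial Symmetry Groups\\ of Orbit Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friese and Ladisch determined the finite groups that occur as affine
symmetry groups of vertex-transitive polytopes. We solve the
corresponding problem for the automorphism group of the face lattice, up
to finitely many groups. A sufficiently large finite group is the
combinatorial symmetry group of an orbit polytope if and only if it is
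neither abelian of exponent greater than $2$ nor generalized dicyclic.
The polytope can be chosen so that every combinatorial symmetry is an
isometry. The main tool is an inequality which shows, for a class of
orbit polytopes defined by left ideals of the group algebra, that
combinatorial symmetries are approximately linear.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group act on a euclidean space by affine maps. The convex
hull $P$ of one of its orbits is called an \emph{orbit polytope}. Three
groups permute the vertices of $P$ transitively:
\[ \Isom(P)\leq \Aff(P)\leq \Comb(P)\,. \]
The first two consist of the isometries and of the affine maps of the
affine hull of $P$ which preserve $P$. The third, the
\emph{combinatorial symmetry group}, consists of all permutations of the
vertices which send faces to faces. For each of the three, one can ask
which abstract groups occur.

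Recall that $G$ is \emph{generalized dicyclic} if there are an abelian
subgroup $A$ of index $2$ and an element of order $4$ outside $A$ which
acts on $A$ by inversion. We call a finite group \emph{exceptional} if it
is generalized dicyclic, or abelian of exponent greater than $2$.
Babai~\cite{Babai77} proved that the isometry groups of
vertex-transitive polytopes are exactly the non-exceptional groups.
Friese and Ladisch~\cite[Section~6]{FL18} proved that the groups
$\Aff(P)$, for $P$ an orbit polytope, are exactly the non-exceptional
groups other than $C_2^2$, $C_2^3$ and~$C_2^4$.

Every finite group is the combinatorial symmetry group of \emph{some}
polytope. This is due to Schulte and Williams~\cite{SW15}, with another
proof by Doignon~\cite{Doignon18} and refinements
in~\cite{SSW19,CLS19}. These results give no vertex-transitivity. For
orbit polytopes, $\Comb(P)$ is known in particular cases, such as the
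Birkhoff polytope~\cite{BL18}, but we know of no general existence
theorem.

A small example shows where the difficulty lies. Let the symmetry group
of a square act on the plane. The convex hull of a generic orbit is an
octagon with only $8$ affine symmetries, but every octagon has $16$
combinatorial symmetries. Unwanted affine symmetries of such octagons
occur on a Zariski-closed set of starting points, which is the kind of
fact exploited in~\cite{FL16,FL18}. Unwanted combinatorial symmetries
persist on open sets, and so choosing a generic point does not remove
them. Nevertheless, for large groups the answer is the same.

\begin{introthm}\label{ithm:class}
Let $G$ be a finite group of order at least $2^{10000}$. Then the
following are equivalent:
\begin{enumthm}
\item $G\cong\Comb(P)$ for some orbit polytope $P$.
\item $G\cong\Isom(P)=\Aff(P)=\Comb(P)$ for some orbit polytope $P$.
\item $G$ is neither abelian of exponent greater than $2$ nor
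      generalized dicyclic.
\end{enumthm}
If these conditions hold and $G$ is not dihedral, then the polytope in
\textup{(ii)} can be chosen with exactly $\abs{G}$ vertices.
\end{introthm}

Thus the classification of Friese and Ladisch remains true for
combinatorial symmetry groups, with at most finitely many further
exceptions. We have not been able to decide whether there are any further
exceptions, and we have made no attempt to optimize the bound. The
implication from (iii) to (ii) strengthens the existence part of their
theorem for large groups. Its proof uses neither their theorem nor the
classification in terms of Schur indices on which that theorem depends.

Our main tool holds for groups of any order. Give the group algebra
$\reals G$ the inner product for which $G$ is an orthonormal basis. For a
subgroup $H$, let $E_H$ be the left ideal of those elements whose
coefficients sum to zero on each left coset of $H$. Let
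$0\neq W\subseteq E_H$ be a left ideal, let $\Pi$ be the orthogonal
projection onto $W$, and set
\[ \theta:=\frac{\dim W}{\abs{G}}\,,\qquad
   \phi_W(g):=\frac{1}{\theta}\,\skp{\Pi(1),\Pi(g)}\quad(g\in G)\,. \]
We write $P(H,W)$ for the convex hull of the orthogonal projection of $G$
to $E_H\cap W^{\perp}$. This is an orbit polytope of $G$.

\begin{introthm}\label{ithm:stab}
Suppose that $\abs{H}\geq3$ and $6\abs{H}\theta\leq1$. Then the vertices
of $P(H,W)$ correspond bijectively to the elements of $G$, and every
combinatorial symmetry $\pi\in\Sym(G)$ of $P(H,W)$ satisfies
\[ \abs[\big]{\phi_W\big(\pi(x)^{-1}\pi(y)\big)-\phi_W(x^{-1}y)}
   \leq 16\sqrt{\abs{H}\,\theta\,\log(2\abs{G})}
   \qquad\text{for all } x,y\in G\,. \]
\end{introthm}

This is an approximate version, valid for combinatorial symmetries, of
the description of affine symmetries by a Gram matrix
in~\cite[Section~3]{FL16}. To apply it, we construct a small left ideal
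$W$ such that $\phi_W$ takes well separated values on a suitable
generating set. Then $\Comb(P)$ preserves the edge colors of a Cayley
graph. Permutations preserving such colors go back to Babai's
paper~\cite{Babai77}, and we use a quantitative theorem about them due to
Leemann and de la Salle~\cite{LdlS21}.

The paper proceeds as follows. Section~\ref{sec:colors} shows that
exceptional groups do not occur, and recalls the result on colors.
Theorem~\ref{ithm:stab} is proved in Section~\ref{sec:ideals}, and the
required left ideals are constructed in Section~\ref{sec:random}. This
method misses some groups, such as Frobenius groups of order $pq$ with
$q$ close to $p$, for which Section~\ref{sec:perm} gives a second
construction. In Section~\ref{sec:class} we prove
Theorem~\ref{ithm:class} and state the remaining questions.

\section{Exceptional groups and Cayley colors}
\label{sec:colors}

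Throughout, $G$ is a finite group of order $n$, and
\[ \ell:=\log_2 n\,,\qquad L:=\log(2n)\,. \]
We identify a face of a polytope with its set of vertices. The proper
faces, including the empty one, are then the zero sets of the nonzero,
nonnegative affine functions on the vertex set. Every point of an orbit
is a vertex of its convex hull, since some point is. When the orbit $Gv$
has $n$ points, we identify $gv$ with $g$. In this case $\Comb(P)$ is a
subgroup of $\Sym(G)$ containing the group $\lambda(G)$ of left
multiplications.

\begin{prp}\label{prp:necessary}
If $G$ is exceptional, or isomorphic to $C_2^2$, $C_2^3$ or $C_2^4$,
then $G$ is not the combinatorial symmetry group of an orbit polytope.
\end{prp}
\begin{proof}
Every nontrivial subgroup of $G$ contains a nontrivial normal subgroup
of~$G$. This is clear for abelian groups. In a generalized dicyclic
group, all subgroups of $A$ are normal, and the square of any element
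outside $A$ is a nontrivial element of $A$. Hence every faithful
transitive action of $G$ is regular. If $G\cong\Comb(P)$ for an orbit
polytope $P$, then the transitive subgroup $\Aff(P)$ must be all of
$\Comb(P)$. This contradicts the theorem of Friese and Ladisch quoted in
the introduction.
\end{proof}

For $S\subseteq G$, we say that $\pi\in\Sym(G)$ \emph{preserves the
colors in $S$} if
\[ \pi(x)^{-1}\pi(xs)\in\{s,s^{-1}\}
   \qquad\text{for all } x\in G,\ s\in S\,. \]

\begin{thm}[{Leemann and de la Salle \cite[Theorem~6 of the arXiv
version]{LdlS21}}]\label{thm:colors}
Let $G$ be non-exceptional and generated by $X$. Let $S$ be the set of
nontrivial products of at most three elements of $X\cup X^{-1}$. Then
every permutation which preserves the colors in $S$ lies in $\lambda(G)$.
\end{thm}

Since $G$ has a generating set with at most $\ell$ elements, and
$(2\ell+1)^3\leq9\ell^3$ for $\ell\geq13$, we obtain:

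\begin{co}\label{co:colors}
If $G$ is non-exceptional and $\ell\geq13$, then there is a set
$S=S^{-1}\subseteq G\setminus\{1\}$ with $\abs{S}\leq9\ell^3$ such that
only the elements of $\lambda(G)$ preserve the colors in~$S$.
\end{co}

\section{Combinatorial symmetries and left ideals}
\label{sec:ideals}

In this section we prove Theorem~\ref{ithm:stab}, and we assume its
hypotheses. We view elements of $\reals G$ as functions on $G$, with the
usual norms $\norm{\cdot}_1$, $\norm{\cdot}_2$ and
$\norm{\cdot}_\infty$. Permutations of $G$ act on $\reals G$ as
orthogonal maps. Put
\[ h:=\abs{H}\,,\qquad k:=\dim W\,,\qquad
   \ones:=\sum_{g\in G}g\,,\qquad e:=1-\frac1h\sum_{g\in H}g\,. \]
The left cosets of $H$ will be called \emph{blocks}. Right multiplication
by $e$ is the orthogonal projection onto $E_H$.

As $W$ and $W^\perp$ are left ideals, $\Pi$ commutes with $\lambda(G)$.
So the diagonal entries of $\Pi$ all equal $k/n=\theta$, and
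$\skp{\Pi x,y}=\theta\,\phi_W(x^{-1}y)$ for $x,y\in G$. By the
Cauchy--Schwarz inequality, $\abs{\phi_W}\leq\phi_W(1)=1$. Since
$w=\Pi w$ for $w\in W$, it follows that
\begin{equation}\label{eq:flat}
 \norm{w}_\infty\leq\theta\,\norm{w}_1\qquad\text{for all }w\in W\,.
\end{equation}

Let $V=E_H\cap W^\perp$, and let $v$ be the orthogonal projection of
$1\in G$ to $V$. Then $gv$ is the projection of $g$, so that
$P:=P(H,W)=\conv(Gv)$. Define the polytope
\[ Q:=\{x\in\reals G\colon x\geq0,\ \Pi x=0,\text{ and $x$ has sum $1$
   on each block}\}\,. \]
Its elements are the nonnegative functions $\ones/h+y$ with $y\in V$.

\begin{lemma}\label{lm:faces}
The orbit $Gv$ has $n$ points, and the proper faces of $P$ are exactly
the zero sets of the elements of $Q$.
\end{lemma}
\begin{proof}
Suppose that $gv=g'v$ with $g\neq g'$. Then $w=(g-g')e$ lies in $W$. But
$w(g)\geq2/3$ and $\norm{w}_1\leq4$, which contradicts~\eqref{eq:flat},
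as $\theta\leq1/18$.

For $y\in V$ we have $\skp{y,gv}=y(g)$. So the affine functions on the
vertex set are the functions $\alpha\ones+y$ with $\alpha\in\reals$ and
$y\in V$. Such a function has sum $\alpha h$ on each block. If it is
nonzero and nonnegative, it is therefore a positive multiple of an
element of~$Q$.
\end{proof}

\begin{lemma}\label{lm:blocks}
A set $Z\subseteq G$ with $h$ elements lies in a proper face of $P$ if
and only if it is not a block. In particular, $\Comb(P)$ permutes the
blocks.
\end{lemma}
\begin{proof}
No element of $Q$ vanishes on a block. Now let $Z$ not be a block, and
let $\Delta$ be the set of nonnegative functions which vanish on $Z$ and
have sum $1$ on each block. This is a nonempty polytope, and we have to
show that $0\in\Pi(\Delta)$.

Otherwise, there is $w\in W$ with $\skp{w,x}<0$ for all $x\in\Delta$. For
a block $C$, let $m_C$ be the maximum of $w$ on $C\setminus Z$. Then
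$\sum_C m_C<0$. With $M=\norm{w}_\infty$ and $z=\abs{C\cap Z}<h$, we
claim that
\begin{equation}\label{eq:block}
 \sum_{g\in C}\abs{w(g)}\leq 2h\,m_C+6zM\,.
\end{equation}
As $w$ has sum zero on $C$, the left side is twice the sum of the
positive values of $w$ on $C$. If $m_C\geq0$, it is thus at most
$2hm_C+2zM$. If $m_C<0$, it is at most $2zM$. In that case we also use
that $m_C$ is at least the mean of $w$ on $C\setminus Z$, whence
\[ m_C\geq-\min\Big\{1,\frac{z}{h-z}\Big\}\,M\geq-\frac{2z}{h}\,M\,. \]
This proves~\eqref{eq:block}. Summing over all blocks and
using~\eqref{eq:flat}, we get
$\norm{w}_1<6hM\leq6h\theta\norm{w}_1\leq\norm{w}_1$, a contradiction.
\end{proof}

The next lemma passes from the face lattice to linear algebra. It rests
on the observation behind the Shapley--Folkman lemma: at a vertex of a
section of low codimension of a product of simplices, most factors are at
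a vertex.

\begin{lemma}\label{lm:linear}
Let $\pi\in\Comb(P)$. Then $\pi W\subseteq E_H$, and
\[ \abs{\skp{u,y}}\leq2kh\,\norm{u}_\infty\norm{y}_\infty
   \qquad\text{for all }u\in\pi W,\ y\in V\,. \]
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:blocks}, $\pi$ preserves $E_H$, and the elements of
$\pi Q$ have sum $1$ on each block. They are orthogonal to $\pi W$. By
Lemma~\ref{lm:faces}, the elements of $Q$ and of $\pi Q$ have the same
family of supports.

Let $x$ be a vertex of $Q$. Since $Q$ is cut out of the nonnegative
orthant by $n/h+k$ linear equations, $x$ has at most $n/h+k$ nonzero
coordinates. Each block contains at least one of them, so at most $k$
blocks contain more than one. Choose $x'\in\pi Q$ with the same support
as $x$. Then $x$ and $x'$ agree outside these at most $k$ blocks, and so
$\norm{x-x'}_1\leq2k$. Hence
\[ \abs{\skp{u,x}}=\abs{\skp{u,x-x'}}\leq2k\,\norm{u}_\infty\,. \]
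By convexity, this bound for $\abs{\skp{u,x}}$ holds for all $x\in Q$.
For $y\neq0$, apply it to $x=\ones/h+y/(h\norm{y}_\infty)$ and use
$\skp{u,\ones}=0$.
\end{proof}

We write $\norm{\cdot}_F$ for the Frobenius norm of an operator, and
$\norm{\cdot}_*$ for the sum of its singular values.

\begin{lemma}\label{lm:trace}
For $\pi\in\Comb(P)$, we have
$\norm{\Pi-\pi\Pi\pi^{-1}}_*\leq8k\sqrt{h\theta L}$.
\end{lemma}
\begin{proof}
Let $\Pi'=\pi\Pi\pi^{-1}$ be the projection onto $\pi W$. Its diagonal
entries also equal~$\theta$. Let $\xi$ be a standard Gaussian vector in
$\reals G$, and set
\[ u=\Pi'\xi\in\pi W\,,\qquad y=(\id-\Pi)u\in V\,. \]
The coordinates of $u$ and $y$ are centered Gaussian variables. The
variance of $u(g)$ is $\norm{\Pi'g}_2^2=\theta$, and that of $y(g)$ is
\[ \norm{\Pi'g-\Pi'\Pi g}_2^2
   \leq\big(\norm{\Pi'g}_2+\norm{\Pi g}_2\big)^2=4\theta\,. \]
If $Y_1,\dotsc,Y_n$ are centered Gaussian variables of variance at most
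$\tau$, then $\EE\exp(Y_i^2/(4\tau))\leq\sqrt2$, and Jensen's inequality
gives $\EE\max_iY_i^2\leq4\tau\log(\sqrt2\,n)\leq4\tau L$. By the
Cauchy--Schwarz inequality,
$\EE\big(\norm{u}_\infty\norm{y}_\infty\big)\leq8\theta L$. Now
Lemma~\ref{lm:linear} yields
\[ \tfrac12\norm{\Pi-\Pi'}_F^2=k-\Tr(\Pi\Pi')=\EE\skp{u,y}
   \leq16\,kh\theta L\,. \]
Since $\Pi-\Pi'$ has rank at most $2k$, we have
$\norm{\Pi-\Pi'}_*\leq\sqrt{2k}\,\norm{\Pi-\Pi'}_F$, and the result
follows.
\end{proof}

So far we only have a bound on average over the vertices. Transitivity
turns it into a bound for every pair of vertices.

\begin{proof}[Proof of Theorem~\ref{ithm:stab}]
The first assertion is in Lemma~\ref{lm:faces}. Let $\overline\Pi$ be the
average of $\pi\Pi\pi^{-1}$ over all $\pi\in\Comb(P)$. It commutes with
$\Comb(P)$, and in particular with $\lambda(G)$. So there is a function
$\overline\phi$ on $G$ with
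$\skp{\overline\Pi x,y}=\theta\,\overline\phi(x^{-1}y)$, and
\begin{equation}\label{eq:invariant}
 \overline\phi\big(\pi(x)^{-1}\pi(y)\big)=\overline\phi(x^{-1}y)
 \qquad\text{for all }\pi\in\Comb(P),\ x,y\in G\,.
\end{equation}
Let $R_g$ be the orthogonal map given by right multiplication with
$g\in G$. Then
\[ k\big(\phi_W(g)-\overline\phi(g)\big)
   =\sum_{x\in G}\skp{(\Pi-\overline\Pi)x,\,xg}
   =\Tr\big(R_g^{-1}(\Pi-\overline\Pi)\big)\,. \]
The right side has absolute value at most $\norm{\Pi-\overline\Pi}_*$,
which is at most $8k\sqrt{h\theta L}$ by Lemma~\ref{lm:trace}. Thus
$\norm{\phi_W-\overline\phi}_\infty\leq8\sqrt{h\theta L}$, and the
theorem follows from~\eqref{eq:invariant}.
\end{proof}

\section{Random left ideals}
\label{sec:random}

We keep the notation $H$, $h$ and $e$, with $h\geq3$, and write $d$ for
the largest degree of an irreducible complex character of $G$. Our aim is
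to find a small left ideal $W\subseteq E_H$ such that $\phi_W$ detects
the colors in a given set $S$. We first show that $\phi_W$ can be
prescribed approximately. The proof is a random rounding argument in the
spirit of Maurey's empirical method.

\begin{lemma}\label{lm:rounding}
Let $a\in\reals G$ satisfy $a(g)=a(g^{-1})$ for all $g$, and
$\norm{a}_1\leq1/2$. Set $f=e(1+a)e$. Then $1/3\leq f(1)\leq3/2$. If
$0<\eps\leq1$ and $\kappa:=7dL/\eps^2\leq n/5$, then there is a left
ideal $0\neq W\subseteq E_H$ with
\[ \dim W\leq2\kappa\qquad\text{and}\qquad
   \norm{\phi_W-f/f(1)}_\infty\leq2\eps\,. \]
\end{lemma}
\begin{proof}
Right multiplication by $f$ is a symmetric operator which vanishes on
$E_H^\perp$ and has eigenvalues in $[1/2,3/2]$ on $E_H$. Its trace is
$nf(1)$, and $\dim E_H\geq2n/3$. This gives the bounds for $f(1)$.

Put $\psi=f/f(1)$. Right multiplication by $(\kappa/n)\psi$ has
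eigenvalues in $[0,1]$, and its eigenspaces are left ideals. We can thus
write it as $\sum_ip_i\Pi_i$, where $0\leq p_i\leq1$ and the $\Pi_i$ are
the orthogonal projections onto pairwise orthogonal minimal left ideals
$W_i\subseteq E_H$. As $W_i$ is a simple $\reals G$-module, its dimension
$d_i$ is at most $2d$. Comparing matrix entries, we see that
\[ \sum_ip_id_i\,\phi_{W_i}=\kappa\psi\,,
   \qquad\text{and in particular}\qquad\sum_ip_id_i=\kappa\,. \]

Let $X_i\in\{0,1\}$ be independent random variables with $\EE X_i=p_i$.
Let $W$ be the sum of those $W_i$ for which $X_i=1$, and set
$F=\sum_iX_id_i\,\phi_{W_i}$. Then $F(1)=\dim W$, and
$F=(\dim W)\,\phi_W$ if $W\neq0$.

Bernstein's inequality~\cite[Section~2.8]{BLM13} says that a sum of
independent centered variables, each bounded by $\beta$ in absolute value
and with total variance at most $\tau$, has absolute value at least $t$
with probability at most $2\exp(-t^2/(2\tau+2\beta t/3))$. For fixed $g$,
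it applies to $F(g)-\kappa\psi(g)$ with $\beta=2d$ and $\tau=2d\kappa$.
So $\abs{F(g)-\kappa\psi(g)}\geq\eps\kappa$ has probability at most
\[ 2\exp\big(-\eps^2\kappa/(6d)\big)=2(2n)^{-7/6}<1/n\,. \]
Hence there is an outcome with
$\norm{F-\kappa\psi}_\infty<\eps\kappa$. Evaluating at $1$ gives
$\abs{\dim W-\kappa}<\eps\kappa$, so that $0<\dim W<2\kappa$. Finally,
\[ \kappa\,\abs{\phi_W(g)-\psi(g)}
   \leq\abs{F(g)-\kappa\psi(g)}+\abs{\kappa-\dim W}\,\abs{\phi_W(g)}
   \leq2\eps\kappa\,.\qedhere \]
\end{proof}

Next we have to make sure that multiplying by $e$ on both sides does not
destroy the colors. This needs a mild condition on $H$.

\begin{defn}
A subgroup $H\leq G$ is \emph{admissible} if $\abs{H}\geq5$, or if
$\abs{H}\geq3$ and $H\cap g^{-1}Hg=\{1\}$ for all $g\notin N_G(H)$.
\end{defn}

In particular, every subgroup of odd prime order is admissible. For a
subset $T\subseteq G$, we write $T^+=\sum_{g\in T}g$.

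\begin{lemma}\label{lm:peak}
Let $H$ be admissible, let $1\neq s\in G$, and set $T=\{s,s^{-1}\}$. Then
\[ (eT^+e)(s)-(eT^+e)(y)\geq1/5\qquad\text{for all }y\in G\setminus T\,. \]
\end{lemma}
\begin{proof}
For every $y\in G$, we have
\begin{equation}\label{eq:compress}
 (eT^+e)(y)=\abs{T\cap\{y\}}-\frac{\abs{T\cap Hy}}{h}
   -\frac{\abs{T\cap yH}}{h}+\frac{\abs{T\cap HyH}}{\abs{HyH}}\,.
\end{equation}
Let $\tau$ be the value of the last term at $y=s$. As $T=T^{-1}$, the
last term is either $0$ or $\tau$ for each $y$. So $(eT^+e)(y)\leq\tau$
for $y\notin T$. On the other hand, $(eT^+e)(s)=1-2r/h+\tau$, where $r=2$
if $1\neq s^2\in H$, and $r=1$ otherwise. This proves the lemma unless
$r=2$ and $h\leq4$.

In the remaining case, $1\neq s^2\in H\cap s^{-1}Hs$, so that $s$
normalizes $H$ and $T\subseteq sH=Hs=HsH$. Then~\eqref{eq:compress} has
the value $1-2/h\geq1/3$ at $s$, the value $-2/h$ on $sH\setminus T$, and
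the value $0$ outside $sH$.
\end{proof}

\begin{lemma}\label{lm:separate}
Let $H$ be admissible, and let $S=S^{-1}\subseteq G\setminus\{1\}$ have
$\sigma\geq1$ elements. Put $\gamma=(2\sigma+4)^{-6}$. Then there is an
element $a$ as in Lemma~\ref{lm:rounding} such that $f=e(1+a)e$ satisfies
\[ \abs{f(s)-f(y)}\geq\gamma
   \qquad\text{for all }s\in S,\ y\in G\setminus\{s,s^{-1}\}\,. \]
\end{lemma}
\begin{proof}
Let $T$ run through the sets $\{s,s^{-1}\}\subseteq S$. Set
$a=\sum_Tc_TT^+$, where the $c_T$ are independent and uniformly
distributed in $[0,1/(2\sigma)]$. Then $\norm{a}_1\leq1/2$.

Each $f(y)$ is an affine function of the $c_T$. By~\eqref{eq:compress},
which also holds for $T=\{1\}$, this function depends only on the
intersections of $S\cup\{1\}$ with the four sets $\{y\}$, $Hy$, $yH$ and
$HyH$. So at most $(\sigma+2)^4$ different functions occur as $y$ varies.

Let $s\in S$ and $y\notin T=\{s,s^{-1}\}$. By Lemma~\ref{lm:peak}, the
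coefficient of $c_T$ in $f(s)-f(y)$ is at least $1/5$. Therefore
$\abs{f(s)-f(y)}<\gamma$ has probability at most $20\sigma\gamma$. The
probability that this happens for some $s$ and $y$ is at most
$20\sigma^2(\sigma+2)^4\gamma<1$.
\end{proof}

\begin{prp}\label{prp:main}
Let $G$ be non-exceptional of order $n\geq2^{10000}$, and let $H$ be an
admissible subgroup with $hd\leq n^{5/6}$. Then there is a left ideal
$W\subseteq E_H$ such that $P(H,W)$ has $n$ vertices and combinatorial
symmetry group $\lambda(G)$.
\end{prp}
\begin{proof}
Take $S$ from Corollary~\ref{co:colors}, and $\gamma$ and $f$ from
Lemma~\ref{lm:separate}. We have $2\abs{S}+4\leq2^5\ell^3$ and
$L\leq\ell$. As $\ell\geq10^4$, it follows that
\begin{equation}\label{eq:large}
 2^{23}L^2\gamma^{-4}\leq2^{143}\ell^{74}\leq2^{\ell/6}=n^{1/6}\,.
\end{equation}
Put $\eps=\gamma/12$. Then $\kappa=1008\,dL\gamma^{-2}$, which is at most
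$n/5$ by~\eqref{eq:large}. Let $W$ be the left ideal given by
Lemma~\ref{lm:rounding}. Since $f(1)\leq3/2$, we get
\begin{equation}\label{eq:gap}
 \abs{\phi_W(s)-\phi_W(y)}\geq\frac{2\gamma}{3}-4\eps=\frac{\gamma}{3}
 \qquad\text{for }s\in S,\ y\notin\{s,s^{-1}\}\,.
\end{equation}
Moreover, $\theta\leq2\kappa/n$, and so~\eqref{eq:large} gives
\[ h\theta L\leq2016\,L^2\gamma^{-2}n^{-1/6}
   \leq\frac{2016}{2^{23}}\,\gamma^2<\Big(\frac{\gamma}{48}\Big)^2. \]
Thus Theorem~\ref{ithm:stab} applies, and its bound is less than
$\gamma/3$. By~\eqref{eq:gap}, every combinatorial symmetry of $P(H,W)$
preserves the colors in $S$, and hence lies in $\lambda(G)$.
\end{proof}

\section{Orbit polytopes in permutation modules}
\label{sec:perm}

In this section, $H$ is a subgroup of prime order $q$ with
$\abs{N_G(H):H}\leq4$. Let $\Omega$ be the set of left cosets of $H$, and
let $\omega_0\in\Omega$ be the coset $H$. An element $g\neq1$ which fixes
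a point of $\Omega$ generates the stabilizer of that point. So $g$ has at
most $4$ fixed points on $\Omega$.

We construct an orbit polytope in $\reals^\Omega$ whose largest faces are
known, and read off the colors from their intersections. Intersections of
facets were used in a similar way for the Birkhoff polytope
in~\cite{BL18}.

\begin{lemma}\label{lm:largest}
Let $B'\subseteq\Omega$ be a set of $b\geq1$ points, none of them fixed
by $H$, and assume that $b(b+1)<q$. Set
\[ B=B'\cup\{\omega_0\}\,,\qquad
   v=\omega_0+\frac{1}{2b}\sum_{\omega\in B'}\omega\in\reals^\Omega\,,
   \qquad \nu(g)=\abs{B\cap gB}\,. \]
Then $P=\conv(Gv)$ has $n$ vertices, and
$\nu\big(\pi(x)^{-1}\pi(y)\big)=\nu(x^{-1}y)$ for all $\pi\in\Comb(P)$
and $x,y\in G$.
\end{lemma}
\begin{proof}
An element fixing $v$ lies in $H$ and preserves $B'$. It is trivial,
since all $H$-orbits meeting $B'$ have length $q>b$. So $P$ has $n$
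vertices. They all have coordinate sum $3/2$, and hence the affine
functions on the vertex set are the functions
\[ F_c(g)=c(g\omega_0)+\frac1{2b}\sum_{\omega\in B'}c(g\omega)
   \qquad(c\in\reals^\Omega)\,. \]
For $z\in\Omega$, let $D_z=\{g\in G\colon z\in gB\}$. This set has
$q(b+1)$ elements. It is the support of $F_c$ for the indicator function
$c$ of $z$, and thus the complement of a proper face. We claim that every
proper face whose complement has at most $q(b+1)$ elements arises in this
way.

Let $0\neq F_c\geq0$. If $c\geq0$, then the support of $F_c$ is a union
of sets $D_z$, and the claim holds. Otherwise, we may scale $c$ so that
its minimum is $c(z)=-1$. There are $q$ elements $g$ with $g\omega_0=z$.
For each of them, $F_c(g)\geq0$ forces $c(g\omega)\geq2$ for some
$\omega\in B'$. A single $\omega$ serves for at least $q/b$ of these
elements $g$, and the corresponding points $g\omega$ are distinct because
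$H$ does not fix $\omega$. So $c\geq2$ on at least $q/b$ points of
$\Omega$. Whenever $g'\omega_0$ is one of these points, we have
$F_c(g')\geq2-1/2>0$. The support of $F_c$ therefore has at least
$q^2/b>q(b+1)$ elements, and the claim is proved.

It follows that $\Comb(P)$ permutes the sets $D_z$. Since $gD_z=D_{gz}$,
each of these sets belongs to the same number of points $z$. Thus
$\Comb(P)$ preserves the number
$\abs{\{z\colon x,y\in D_z\}}=\abs{xB\cap yB}=\nu(x^{-1}y)$.
\end{proof}

\begin{prp}\label{prp:perm}
Let $G$ be non-exceptional of order $n\geq2^{10000}$. Suppose that $H$ is
a subgroup of prime order $q$, where $n^{1/3}\leq q\leq n^{1/2}$ and
$\abs{N_G(H):H}\leq4$. Then $G$ has an orbit polytope in $\reals^\Omega$
with $n$ vertices and combinatorial symmetry group $\lambda(G)$.
\end{prp}
\begin{proof}
Take $S$ from Corollary~\ref{co:colors}, and let $T_1,\dotsc,T_t$ be the
different sets $\{s,s^{-1}\}\subseteq S$. For each $i$, take
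$20\,i\,\abs{T_i}$ indices $\alpha$, and choose $s_\alpha\in T_i$ for
each of them. Let $I$ be the set of all these indices, and put
$b=2\abs{I}$. Then
\[ b\leq80\abs{S}^2\leq2^{13}\ell^6\leq n^{1/100}\,, \]
so that $b(b+1)<q$. Choose points $\omega_\alpha\in\Omega$ independently
and uniformly at random, and let $B'$ consist of the points
$a\omega_\alpha$ with $\alpha\in I$ and $a\in\{1,s_\alpha\}$.

For $1\neq g\in G$, consider the $b^2$ equations
\[ ga\,\omega_\alpha=a'\omega_{\alpha'}\qquad
   \big(a\in\{1,s_\alpha\},\ a'\in\{1,s_{\alpha'}\}\big)\,. \]
Call such an equation \emph{trivial} if $\alpha=\alpha'$ and $ga=a'$.
Trivial equations always hold. Their number is $40i$ for $g\in T_i$, and
$0$ for $g\notin S$. A nontrivial equation holds with probability at most
$4/\abs{\Omega}\leq4n^{-1/2}$, and equations with disjoint index sets
$\{\alpha,\alpha'\}$ are independent. We consider two events:
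\begin{enumerate}[label=(\alph*)]
\item Two of the $b$ points $a\omega_\alpha$ coincide, or one of them is
      fixed by $H$.
\item For some $g\neq1$, three nontrivial equations with pairwise
      disjoint index sets hold.
\end{enumerate}
The probability of (a) is at most $4b^2n^{-1/2}$, and that of (b) is at
most $n\,b^6(4n^{-1/2})^3=64\,b^6n^{-1/2}$. The sum is less than $1$, so
we can fix a choice for which neither event occurs.

Let $g\neq1$. Each of the $b$ points occurs at most once on each side of
a valid equation, so each index occurs in at most $4$ valid equations. A
valid equation thus shares an index with at most $6$ others. As (b)
fails, at most $14$ nontrivial equations hold. The point $\omega_0$
contributes at most $2$ further elements to $B\cap gB$. Hence
\[ 40i\leq\nu(g)\leq40i+16\quad\text{for }g\in T_i\,,\qquad
   \nu(g)\leq16\quad\text{for }g\notin S\cup\{1\}\,. \]
By Lemma~\ref{lm:largest}, every combinatorial symmetry of $\conv(Gv)$
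preserves the colors in $S$, and so lies in $\lambda(G)$.
\end{proof}

\section{Classification of combinatorial symmetry groups}
\label{sec:class}

It remains to check that the two constructions cover all large
non-exceptional groups, apart from some dihedral groups.

\begin{proof}[Proof of Theorem~\ref{ithm:class}]
Clearly (ii) implies (i), and (i) implies (iii) by
Proposition~\ref{prp:necessary}. Assume (iii). In
Propositions~\ref{prp:main} and~\ref{prp:perm}, the group $G$ acts by
isometries, so either proposition yields (ii) with a polytope on $n$
vertices. If $G$ is dihedral, then (ii) holds for a regular polygon. We
may thus assume that $G$ is not dihedral, and show that one of the two
propositions applies.

As $d\leq n^{1/2}$, Proposition~\ref{prp:main} applies when $G$ has an
admissible subgroup of order at most $n^{1/3}$. Suppose that there is no
such subgroup. Then $8$ does not divide $n$, and every odd prime divisor
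of $n$ exceeds $n^{1/3}$. So a Sylow $2$-subgroup $T$ has order at most
$4$, and the odd part of $n$ is a prime or a product of two primes. The
order of the automorphism group of $T$ divides $6$, and $3$ does not
divide $n$. Hence $N_G(T)$ centralizes $T$, and by Burnside's transfer
theorem, $T$ has a normal complement~$M$.

Suppose that $M$ has prime order. Then $T$ induces a cyclic group of
automorphisms of $M$, of order $1$, $2$ or $4$. In the first case, $G$ is
abelian of exponent greater than $2$. In the second case, $G$ is
generalized dicyclic if $T\cong C_4$, and dihedral otherwise. In the
third case, $G$ is a Frobenius group with complement $T$, and $T$ is an
admissible subgroup of order $4$. Each of these has been excluded.

Thus $\abs{M}=pq$ with primes $p\geq q>n^{1/3}$. Let $H\leq M$ have order
$q$, and note that $q\leq n^{1/2}$. If $M$ is abelian, then
$d\leq\abs{G:M}\leq4$, so that $qd\leq n^{5/6}$ and
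Proposition~\ref{prp:main} applies. If $M$ is not abelian, then
$N_M(H)=H$. In that case $\abs{N_G(H):H}\leq\abs{G:M}\leq4$, and
Proposition~\ref{prp:perm} applies.
\end{proof}

We close with two problems which our methods do not settle. Both
constructions need a large group, and the only obstruction we know for
small groups is Proposition~\ref{prp:necessary}.

\begin{ques}
Is every non-exceptional finite group other than $C_2^2$, $C_2^3$ and
$C_2^4$ the combinatorial symmetry group of an orbit polytope?
\end{ques}

By Theorem~\ref{ithm:class}, there are at most finitely many
counterexamples.

One may also weaken the hypothesis on $P$, and require only that
$\Comb(P)$ be transitive on the vertices. Theorem~\ref{ithm:class} shows
that all large non-exceptional groups occur in this wider class. However,
the proof of Proposition~\ref{prp:necessary} no longer works, since a
combinatorial symmetry need not be affine in any
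realization~\cite{BEK84}.

\begin{ques}
Is there a polytope $P$ such that $\Comb(P)$ is exceptional and
transitive on the vertices?
\end{ques}

By Proposition~\ref{prp:necessary}, such a polytope would not be
combinatorially equivalent to any orbit polytope.

\end{document}
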